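\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Consistency of modularity clustering]{A short proof of the consistency of modularity clustering on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Sethuraman showed that, on a random geometric graph, the partitions into at most $K$ clusters which maximize modularity converge to a least-perimeter division of the underlying domain into $K$ sets of equal weighted volume. We give a short proof of this theorem. The sample enters through a single Chernoff bound, and no matching theorem, $U$-statistic inequality or previously known Gamma limit is used. The main step is to balance a competing partition exactly with respect to the observed degrees, and then to round it to a partition of the graph. One argument covers all the null models, in every dimension $d$, whenever the connection scale $\eps_n\to0$ satisfies $n\eps_n^d/\log n\to\infty$. This condition follows from each of the original hypotheses.
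\end{abstract}

\maketitle

\section{Introduction}

The modularity of Newman and Girvan \cite{NG} scores a division of a network into communities. It compares the edge weight inside the communities with the weight that a null model would put there, and modularity clustering selects a division with the highest score. When the network is a random geometric graph \cite{Penrose}, built by joining nearby points of a sample from a domain $D\subset\R^d$, one can ask what shapes the selected communities take as the sample grows.

Davis and Sethuraman \cite{DS} answered this question when at most $K$ communities are allowed. The optimal clusterings converge to a solution of a Kelvin-type problem: divide $D$ into $K$ sets of equal weighted volume with the least weighted interface. In this article we give a simpler proof of their theorem, under weaker assumptions (Theorem \ref{thm:main}).

As in \cite{DS}, we start by writing the rescaled modularity deficit as a `cut' term plus a `balance' term (cf.\ also \cite{Hu}). If $\eps_n$ is the length scale of the edges, the balance term is the squared imbalance of the clusters divided by $\eps_n$. The difficulty is to produce a competitor on the graph which has a nearly optimal cut and imbalance $o(\sqrt{\eps_n})$. In \cite{DS}, the competitor is the restriction to the sample of a fixed partition of $D$. Its fluctuations are controlled by decoupling and the $U$-statistic inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ}, with three separate arguments according to the null model. The lower bound there rests on the transport estimates and the Gamma convergence results of Garc\'{\i}a Trillos and Slep\v{c}ev \cite{GTSrate,GTS}.

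We choose the competitor after seeing the graph. Each vertex is spread over a small piece of $D$, so that the observed degrees define a measure $\mu_n$ on $D$. We make a given partition of $D$ \emph{exactly} balanced for $\mu_n$, at a small cost in perimeter. Then we give each vertex the label of a random point of its piece. On average, this rounding does not increase the cut, and it adds only $O(1/(n\eps_n))$ to the balance term. No rate of convergence of $\mu_n$ is needed. Moreover, the rounding only has to succeed for one outcome, so a mean and a variance take the place of the concentration inequalities.

Several ingredients come from earlier work. M\"uller and Penrose \cite{MP} replaced optimal matchings by counts in small cells, in their study of Cheeger cuts and bisections (cf.\ \cite{GTSBLB} for the earlier approach). Caroccia, Chambolle and Slep\v{c}ev \cite{CCS} recast this as transport from a slightly perturbed density. Lemma \ref{lem:cells} is their device, with the Voronoi construction found in \cite[Appendix B]{BCMHY}. The limit of nonlocal total variations is known from \cite{Davila,Ponce,GTS}. We prove what we need of it, using the mollification argument of Alberti and Bellettini \cite{AB}, which also appears in \cite{DS}, and treating one direction at a time, as in Gobbino \cite{Gobbino}. Correcting volumes in a small region is classical in the calculus of variations (cf.\ \cite{Baldo}). Randomized rounding \cite{RT} is a standard way to compare fractional and true partitions of a graph (cf.\ \cite{BCLSV}, and \cite{JLMSS} for modularity and dense graph limits). Our contribution is to combine exact balancing with rounding, which removes the fluctuation analysis from the problem.

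Section \ref{sec:model} describes the model and states the theorem. Section \ref{sec:prelim} lists the textbook facts that we use and proves the one estimate on the sample. In Section \ref{sec:reform}, we turn modularity into an energy on partitions of $D$, and Section \ref{sec:proof} completes the proof.

\section{Model and Results}\label{sec:model}

\subsection{Graph partitioning}

Fix $K\ge1$, $\alpha\in\R$ and $d\geq1$. We assume the following.
\begin{itemize}
\item[(D)] The set $D\subset\R^d$ is open, bounded and connected, and its boundary is Lipschitz.
\item[(M)] The probability measure $\nu$ on $D$ has a uniformly continuous density $\rho$, bounded between positive constants.
\item[(K)] The kernel $\eta:\R^d\to[0,\infty)$ is radial, non-increasing, compactly supported and continuous at $0$, with $\eta(0)>0$ and $\int\eta=1$.
\item[(I)] The scales $\eps_n>0$ satisfy $\eps_n\to0$ and $n\eps_n^d/\log n\to\infty$.
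\end{itemize}

Let $X_1,X_2,\ldots$ be independent with law $\nu$, and let $\X_n=\{X_1,\ldots,X_n\}$. With $\eta_\eps(x)=\eps^{-d}\eta(x/\eps)$, the edge weights are $W_{ij}=\eta_{\eps_n}(X_i-X_j)$ for $i\ne j$, and $W_{ii}=0$. Put
\[
d_i=\sum_jW_{ij},\qquad 2m=\sum_id_i,\qquad S=\sum_id_i^\alpha .
\]
A \emph{partition} will always consist of $K$ Borel sets, some possibly empty. If $\U_n=\{U_{n,k}\}_{k=1}^K$ is a partition of $\X_n$, and $c_i$ is the index of the set containing $X_i$, its modularity is
\begin{equation}\label{eq:Q}
Q_n(\U_n)=\frac1{2m}\sum_{i,j}\Big(W_{ij}-2m\frac{d_i^\alpha d_j^\alpha}{S^2}\Big)\one_{\{c_i=c_j\}} .
\end{equation}
The Newman--Girvan null model is the case $\alpha=1$. By Lemma \ref{lem:degrees} below, a.s.\ all degrees are positive for large $n$, so that $Q_n$ is well defined.

\subsection{Geometric partitioning}

The weighted perimeter of $U\subset D$ is
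\[
\Per(U;\rho^2)=\sup\Big\{\int_U\operatorname{div}\Phi\,dx:\ \Phi\in C^1_c(D;\R^d),\ |\Phi|\le\rho^2\Big\}.
\]
A partition $\U=\{U_k\}_{k=1}^K$ of $D$ is \emph{balanced} for a probability measure if each $U_k$ has measure $1/K$. Let $d\mu=\rho^{1+\alpha}dx/\int_D\rho^{1+\alpha}$. The continuum problem is to
\begin{equation}\label{eq:kelvin}
\text{minimize}\quad P(\U):=\frac12\sum_{k=1}^K\Per(U_k;\rho^2)\quad\text{over $\mu$-balanced partitions $\U$.}
\end{equation}
Sets which differ by a Lebesgue null set are identified. The infimum $P^*$ is finite, as one sees by slicing $D$ with parallel hyperplanes.

\subsection{Results}

Following \cite{DS}, we say that partitions $\U_n$ of $\X_n$ converge \emph{weakly} to a partition $\U$ of $D$ if, after the sets of each $\U_n$ are suitably reordered, for every $k$ the measures
\[
\gamma_{n,k}=\frac1n\sum_{i=1}^n\delta_{(X_i,\one_{U_{n,k}}(X_i))}
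\]
converge weakly on $D\times\R$ to the law $\gamma_k$ of $(x,\one_{U_k}(x))$ under $\nu$. Let
\[
\sigma_\eta=\int_{\R^d}\eta(z)|z_1|\,dz,\qquad \kappa=\sigma_\eta\Big/\int_D\rho^2\,dx .
\]

\begin{theorem}[Optimal clusterings]\label{thm:main}
Assume (D), (M), (K) and (I). Then problem \eqref{eq:kelvin} has a solution. Almost surely, the following hold for every choice of maximizers $\U_n^*$ of $Q_n$ among the partitions of $\X_n$ into at most $K$ clusters.
\begin{itemize}
\item[(i)] $\big(1-1/K-Q_n(\U_n^*)\big)/\eps_n\to\kappa P^*$.
\item[(ii)] Every subsequence of $\{\U_n^*\}$ has a further subsequence which converges weakly to a solution of \eqref{eq:kelvin}.
\item[(iii)] If the solution of \eqref{eq:kelvin} is unique up to the order of its sets, then the whole sequence $\{\U_n^*\}$ converges weakly to it.
\end{itemize}
\end{theorem}

\subsection{Discussion}
\mbox{}

{\bf 1.} Theorem \ref{thm:main} contains the theorem on optimal clusterings in \cite{DS} (Theorem 2.3 of the April 2016 version). There, $\rho$ is Lipschitz, with further conditions when $d=1$. For $\alpha\in\{0,1\}$, it is assumed that $\eps_n$ is of larger order than
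\[
\Big(\frac{\log\log n}{n}\Big)^{1/2}\ \ (d=1),\qquad
\frac{(\log n)^{3/4}}{n^{1/2}}\ \ (d=2),\qquad
\Big(\frac{\log n}{n}\Big)^{1/d}\ \ (d\ge3).
\]
Each of these implies (I). For other $\alpha$, the assumption is $\sum_n n\exp(-n\eps_n^{d+1})<\infty$. This forces $n\eps_n^{d+1}\ge\log n$ for large $n$, and so (I) holds again. Condition (I) says that $\eps_n$ is of larger order than the connectivity threshold.

{\bf 2.} In \cite{DS}, convergence is also obtained in the $TL^1$ metric, which is the $1$-Wasserstein distance between $\gamma_{n,k}$ and $\gamma_k$ (cf.\ \cite[Proposition 3.3]{GTS}). These measures live on the bounded set $D\times\{0,1\}$, so that conclusion follows from weak convergence.

{\bf 3.} The proof in \cite{DS} passes through a law of large numbers for the modularity of a fixed partition of $D$ (Theorem 2.1 there). We neither use nor reprove that result.

\section{Preliminaries}\label{sec:prelim}

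Throughout, $c$ and $C$ are positive constants, independent of $n$, which may change from line to line. We often write $\eps$ for $\eps_n$.

\subsection{Functions of bounded variation}

For $u\in BV(D)$, we write $\nabla u$ for the distributional gradient, a finite vector measure. We use the following standard facts from \cite{AFP}.
\begin{itemize}
\item[(B1)] A sequence bounded in $BV(D')$ for every open $D'\Subset D$ has a subsequence converging in $L^1_{\rm loc}(D)$. The total variation on an open set is lower semicontinuous under this convergence (Theorem 3.23 and Remark 3.5).
\item[(B2)] Every $u\in BV(D)$ has an extension $\bar u\in BV(\R^d)$ with $|\nabla\bar u|(\partial D)=0$ (Definition 3.20 and Proposition 3.21).
\item[(B3)] For sets $E,F$ of finite perimeter, the measures $|\nabla\one_{E\cup F}|$ and $|\nabla\one_{E\setminus F}|$ are at most $|\nabla\one_E|+|\nabla\one_F|$. When $d=1$, a set of finite perimeter is a finite union of intervals, up to a null set (Propositions 3.38 and 3.52).
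\end{itemize}

Since $\rho^2$ is continuous and bounded between positive constants, any finite scalar or vector measure $\lambda$ on $D$ satisfies
\begin{equation}\label{eq:dual}
\int_D\rho^2\,d|\lambda|=\sup\Big\{\int_D\psi\cdot d\lambda:\ \psi\in C_c^1(D),\ |\psi|\le\rho^2\Big\}.
\end{equation}
In particular, $\Per(U;\rho^2)$ is finite exactly when $\one_U\in BV(D)$, and it then equals $\int_D\rho^2\,d|\nabla\one_U|$. Also, if $\zeta\ge0$ is radial, then $\int\zeta(z)|z\cdot\omega|\,dz=\int\zeta(z)|z_1|\,dz=:\sigma_\zeta$ for every unit vector $\omega$. Writing $\nabla u=\omega|\nabla u|$ and using Fubini's theorem, we get
\begin{equation}\label{eq:rotate}
\int_{\R^d}\zeta(z)\int_D\rho^2\,d|z\cdot\nabla u|\,dz=\sigma_\zeta\int_D\rho^2\,d|\nabla u| .
\end{equation}

Finally, a bounded Lipschitz domain satisfies an interior cone condition, so
\begin{equation}\label{eq:cone}
|D\cap B(x,s)|\ge cs^d\qquad\text{for }x\in D,\ 0<s\le1 .
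\end{equation}

\subsection{Spreading the sample over the domain}

\begin{lemma}\label{lem:cells}
There are numbers $\delta_n\to0$ such that the following holds almost surely. For all large $n$, there are a probability density $\rho_n$ on $D$ and a division of $D$ into disjoint Borel sets $A_1,\ldots,A_n$, depending on $n$, with
\[
\int_{A_i}\rho_n\,dx=\frac1n,\qquad \sup_{x\in A_i}|x-X_i|\le\delta_n\eps_n,\qquad \sup_D|\rho_n-\rho|\to0 .
\]
\end{lemma}

\begin{proof}
By (I), we may choose $\ell_n=o(\eps_n)$ with $n\ell_n^d/\log n\to\infty$. Take a maximal set of points of $D$ at mutual distances at least $\ell_n$, and divide $D$ into their Voronoi cells, breaking ties in a fixed order. The cell $V$ with center $p$ contains $D\cap B(p,\ell_n/2)$ and lies in $B(p,\ell_n)$. By \eqref{eq:cone}, $\nu(V)\ge c\ell_n^d$, so there are at most $n$ cells when $n$ is large.

The number $N_V$ of sample points in $V$ is binomial. For fixed $0<t<1$ and large $n$, Chernoff's bound gives
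\[
\mathbb P\big(|N_V-n\nu(V)|>tn\nu(V)\big)\le2e^{-t^2n\nu(V)/3}\le n^{-3}.
\]
By a union bound and the Borel--Cantelli lemma, $\max_V|N_V/(n\nu(V))-1|\to0$ a.s.

On $V$, put $\rho_n=\rho N_V/(n\nu(V))$. Cut $V$ by parallel hyperplanes into $N_V$ pieces of equal $\nu$-measure, and give one piece to each sample point in $V$. The claims hold with $\delta_n=2\ell_n/\eps_n$.
\end{proof}

\emph{From now on, we fix a realization for which Lemma \ref{lem:cells} holds, and take $n$ large.} We extend $\rho_n$ by zero outside $D$, and define $T_nx=X_i$ for $x\in A_i$.

Let $\eta_n^-(z)$ and $\eta_n^+(z)$ be the infimum and supremum of $\eta$ over the closed ball of radius $2\delta_n$ about $z$. Then
\begin{equation}\label{eq:sandwich}
\eta_n^-(z)\le\eta\Big(\frac{T_n(x+\eps z)-T_nx}{\eps}\Big)\le\eta_n^+(z)\qquad\text{whenever }x,\,x+\eps z\in D .
\end{equation}
The functions $\eta_n^\pm$ are radial. They converge to $\eta$ a.e., since a radial monotone function is continuous a.e. By (K), there are also fixed $r,R>0$ with
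\begin{equation}\label{eq:kernelbounds}
c\,\one_{B(0,r)}\le\eta_n^-\le\eta_n^+\le C\,\one_{B(0,R)} .
\end{equation}

\section{Reformulation of the modularity functional}\label{sec:reform}

Let $g_n(x)=d_i/n$ for $x\in A_i$, and let $\mu_n$ be the probability measure on $D$ with density proportional to $g_n^\alpha\rho_n$.

\begin{lemma}\label{lem:degrees}
We have $c\le g_n\le C$, and $g_n\to\rho$ pointwise in $D$. Consequently,
\[
\frac{2m}{n^2}\to\int_D\rho^2\,dx,\qquad \mu_n(A_i)=\frac{d_i^\alpha}{S}\le\frac Cn,\qquad \sup_{E\subset D}|\mu_n(E)-\mu(E)|\to0 .
\]
\end{lemma}

\begin{proof}
Restoring the diagonal term to the degree, we have
\[
g_n(x)+\frac{\eta(0)}{n\eps^d}=\int_D\eta_\eps(T_nx-T_ny)\rho_n(y)\,dy .
\]
By \eqref{eq:sandwich}, this lies between the two integrals $\int\eta_n^\pm(z)\rho_n(x+\eps z)\,dz$. Both tend to $\rho(x)$ by dominated convergence. By \eqref{eq:kernelbounds} and \eqref{eq:cone}, both are bounded between positive constants, uniformly in $x$. As $n\eps^d\to\infty$, the claims about $g_n$ follow. The rest follows from $\int_{A_i}\rho_n=1/n$, the identity $2m/n^2=\int_Dg_n\rho_n$, and bounded convergence.
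\end{proof}

For an indicator function $u$ on $D$ and a partition $\U$ of $D$, define
\begin{align*}
G_n(u)&=\frac1\eps\int_D\int_D\eta_\eps(T_nx-T_ny)\,|u(x)-u(y)|\,\rho_n(x)\rho_n(y)\,dx\,dy,\\
E_n(\U)&=\frac{n^2}{4m}\sum_{k=1}^KG_n(\one_{U_k})+\frac1\eps\sum_{k=1}^K\Big(\mu_n(U_k)-\frac1K\Big)^2 .
\end{align*}
A partition $\U_n$ of $\X_n$ lifts to the partition $\widehat\U_n$ of $D$ with sets $\widehat U_{n,k}=T_n^{-1}(U_{n,k})$. By \eqref{eq:Q},
\[
1-Q_n(\U_n)=\frac1{2m}\sum_{i,j}W_{ij}\one_{\{c_i\ne c_j\}}+\sum_k\mu_n(\widehat U_{n,k})^2 .
\]
Here $\one_{\{c_i\ne c_j\}}=\frac12\sum_k|\one_{U_{n,k}}(X_i)-\one_{U_{n,k}}(X_j)|$, and the numbers $\mu_n(\widehat U_{n,k})$ sum to $1$. Therefore
\begin{equation}\label{eq:identity}
\frac{1-1/K-Q_n(\U_n)}{\eps}=E_n(\widehat\U_n).
\end{equation}
Let $e_n$ be the minimum of \eqref{eq:identity} over partitions of $\X_n$, so that $e_n=E_n(\widehat\U_n^*)$. The next lemma allows us to test $e_n$ against any partition of $D$, lifted or not.

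\begin{lemma}[Rounding]\label{lem:round}
For every partition $\U$ of $D$, we have $e_n\le E_n(\U)+C/(n\eps)$.
\end{lemma}

\begin{proof}
With the graph held fixed, draw independent points $Y_1,\ldots,Y_n$, where $Y_i$ has density $n\rho_n\one_{A_i}$. Put $X_i$ in $U_{n,k}$ when $Y_i\in U_k$. Expectations below refer to the $Y_i$ only.

Split the integral defining $G_n$ into the blocks $A_i\times A_j$, on each of which the kernel is constant. For $i\ne j$, the expected contribution of the block to $G_n(\one_{\widehat U_{n,k}})$ equals its contribution to $G_n(\one_{U_k})$. Blocks with $i=j$ contribute nothing to the former. Hence
\[
\mathbb E\,G_n(\one_{\widehat U_{n,k}})\le G_n(\one_{U_k}).
\]
Since $g_n$ is constant on $A_i$, the law of $Y_i$ is also $\mu_n$ conditioned on $A_i$. So
\[
\mu_n(\widehat U_{n,k})=\sum_i\mu_n(A_i)\one_{U_k}(Y_i)
\]
has mean $\mu_n(U_k)$ and variance at most $\sum_i\mu_n(A_i)^2\le C/n$. It follows that $e_n\le\mathbb E\,E_n(\widehat\U_n)\le E_n(\U)+C/(n\eps)$.
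\end{proof}

\section{Proof of Theorem \ref{thm:main}: Optimal clusterings}\label{sec:proof}

We bound $G_n$ from below and above, one direction at a time. For $z\in\R^d$, let
\[
\Delta_n(u,z)=\frac1\eps\int|u(x+\eps z)-u(x)|\,\rho_n(x)\rho_n(x+\eps z)\,dx ,
\]
where the integrand is zero unless $x$ and $x+\eps z$ both lie in $D$. Substituting $y=x+\eps z$ in $G_n$ and using \eqref{eq:sandwich}, we obtain
\begin{equation}\label{eq:directions}
\int\eta_n^-(z)\Delta_n(u,z)\,dz\le G_n(u)\le\int\eta_n^+(z)\Delta_n(u,z)\,dz .
\end{equation}

\subsection{Compactness and liminf inequality}

\begin{lemma}\label{lem:liminf}
Let $u_n$ be indicator functions on $D$ such that $G_n(u_n)$ is bounded along a subsequence. Then, along a further subsequence, $u_n$ converges in $L^1(D)$ to an indicator function $u\in BV(D)$, and
\[
\sigma_\eta\int_D\rho^2\,d|\nabla u|\le\liminf G_n(u_n).
\]
\end{lemma}

\begin{proof}
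Extend $u_n$ by zero. Fix $\varphi\in C_c^\infty(B(0,r))$ with $\int\varphi=1$, and put $w_n(x)=\int\varphi(z)u_n(x+\eps z)\,dz$. Then
\begin{align*}
w_n(x)-u_n(x)&=\int\varphi(z)\big(u_n(x+\eps z)-u_n(x)\big)\,dz,\\
\nabla w_n(x)&=-\frac1\eps\int\nabla\varphi(z)\big(u_n(x+\eps z)-u_n(x)\big)\,dz .
\end{align*}
For open $D'\Subset D$ and large $n$, it follows from \eqref{eq:kernelbounds} and \eqref{eq:directions} that
\[
\int_{D'}\Big(\frac{|w_n-u_n|}{\eps}+|\nabla w_n|\Big)dx\le C\int_{B(0,r)}\Delta_n(u_n,z)\,dz\le C\,G_n(u_n),
\]
with constants independent of $D'$. By (B1), along a further subsequence, $w_n$ converges in $L^1_{\rm loc}(D)$ to some $u\in BV(D)$, and hence so does $u_n$. As the $u_n$ are indicators, the convergence holds in $L^1(D)$ and $u$ is an indicator.

Now fix $z$, and fix $\psi\in C_c^1(D)$ with $|\psi|\le\rho^2$. On the support of $\psi$, we have $\rho_n(x)\rho_n(x+\eps z)/\rho(x)^2\to1$ uniformly. Thus
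\begin{align*}
(1+o(1))\,\Delta_n(u_n,z)&\ge\int\psi(x)\,\frac{u_n(x+\eps z)-u_n(x)}{\eps}\,dx\\
&=\int\frac{\psi(x-\eps z)-\psi(x)}{\eps}\,u_n(x)\,dx\ \longrightarrow\ \int_D\psi\,d(z\cdot\nabla u).
\end{align*}
By \eqref{eq:dual}, $\liminf\Delta_n(u_n,z)\ge\int_D\rho^2\,d|z\cdot\nabla u|$. Apply Fatou's lemma to the left side of \eqref{eq:directions}, and then use \eqref{eq:rotate}.
\end{proof}

\subsection{Construction of a competitor}

We first restore exact balance by a change that stays away from $\partial D$.

\begin{lemma}[Balancing]\label{lem:balance}
Let $\U$ be a $\mu$-balanced partition of $D$ with $P(\U)<\infty$, and let $\tau>0$. There is a compact set $F\subset D$ such that, for all large $n$, some $\mu_n$-balanced partition $\V_n$ agrees with $\U$ outside $F$ and satisfies $P(\V_n)\le P(\U)+\tau$.
\end{lemma}

\begin{proof}
Suppose $d\ge2$. Choose a Lebesgue density point in each $U_k$. Let $F$ be the union of the $K$ closed coordinate cubes of side $s$ centered at these points, with $s$ so small that $F\subset D$. Then $\mu(U_k\setminus F)<1/K$ for every $k$. By Lemma \ref{lem:degrees}, for large $n$ the numbers
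\[
a_k=1/K-\mu_n(U_k\setminus F)
\]
are positive, and their sum is $\mu_n(F)$. As $\mu_n$ has a density, hyperplanes orthogonal to the first axis cut $F$ into slices $F_1,\ldots,F_K$ with $\mu_n(F_k)=a_k$. The sets $V_{n,k}=(U_k\setminus F)\cup F_k$ form a $\mu_n$-balanced partition. Each of $F,F_1,\ldots,F_K$ is a union of at most $K$ boxes with sides at most $s$. So (B3) gives $P(\V_n)\le P(\U)+Cs^{d-1}$, with $C$ independent of $s$ and $n$. It suffices to take $s$ small.

Suppose $d=1$. By (B3), finitely many points $t_j$ cut $D$ into intervals, each lying in one set of $\U$, with neighboring intervals in different sets. Then $P(\U)=\sum_j\rho(t_j)^2$. Move each $t_j$ to the point $t_{n,j}$ defined by
\[
\mu_n(\{x<t_{n,j}\})=\mu(\{x<t_j\}),
\]
and keep the labels of the intervals. The resulting partition $\V_n$ is $\mu_n$-balanced. The distribution function of $\mu$ is strictly increasing on $D$, and it is the uniform limit of those of $\mu_n$. Hence $t_{n,j}\to t_j$ and $P(\V_n)\to P(\U)$. Take for $F$ a compact interval in $D$ with all the $t_j$ in its interior.
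\end{proof}

\begin{lemma}\label{lem:limsup}
Let $u_n,u\in BV(D)$ be indicator functions with $\sup_n|\nabla u_n|(D)<\infty$. Suppose that $u_n=u$ outside a fixed compact set $F\subset D$. Then
\[
G_n(u_n)\le\sigma_\eta\int_D\rho^2\,d|\nabla u_n|+o(1).
\]
\end{lemma}

\begin{proof}
For $w\in BV(\R^d)$, $h\in\R^d$ and $\psi\in C_c^1(\R^d)$, integration by parts gives
\[
\int\psi(x)\big(w(x+h)-w(x)\big)\,dx=\int_0^1\!\int\psi(y-th)\,d(h\cdot\nabla w)(y)\,dt .
\]
That is, the measure $(w(x+h)-w(x))\,dx$ is an average of translates of $h\cdot\nabla w$. Its variation is at most the average of their variations, so for bounded Borel $b\ge0$,
\begin{equation}\label{eq:translate}
\int b(x)\,|w(x+h)-w(x)|\,dx\le\int_0^1\!\int b(y-th)\,d|h\cdot\nabla w|(y)\,dt .
\end{equation}

Take $\bar u$ from (B2), and let $w$ equal $u_n$ in $D$ and $\bar u$ outside $D$. Then $w\in BV(\R^d)$, with $\nabla w=\nabla u_n$ on $D$ and $\nabla w=\nabla\bar u$ on $\R^d\setminus F$. Apply \eqref{eq:translate} with $h=\eps z$, $|z|\le R$, and $b(x)=\rho_n(x)\rho_n(x+h)$. By uniform continuity of $\rho$, we have $b(y-th)\le\rho(y)^2+o(1)$ uniformly for $y\in D$. Outside $D$, the function $y\mapsto b(y-th)$ is bounded by $C$ and vanishes off the layer
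\[
L_n=\{y\notin D:\ \dist(y,D)\le R\eps\}.
\]
Hence, uniformly in $|z|\le R$,
\[
\Delta_n(u_n,z)\le\int_D\rho^2\,d|z\cdot\nabla u_n|+o(1)+C\,|\nabla\bar u|(L_n),
\]
and $|\nabla\bar u|(L_n)\to|\nabla\bar u|(\partial D)=0$. Insert this in the right side of \eqref{eq:directions} and use \eqref{eq:rotate}. Since $\sigma_{\eta_n^+}\to\sigma_\eta$ by dominated convergence, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
\mbox{}

{\it Step 1: Upper bound.} Given $\tau>0$, take a $\mu$-balanced partition $\U$ with $P(\U)\le P^*+\tau$, and let $\V_n$ be as in Lemma \ref{lem:balance}. The balance term of $E_n(\V_n)$ is zero. By Lemmas \ref{lem:round}, \ref{lem:limsup} and \ref{lem:degrees}, and since $n\eps_n\to\infty$,
\[
e_n\le\frac{n^2}{4m}\sum_kG_n(\one_{V_{n,k}})+\frac C{n\eps_n}\le\kappa\,(P^*+2\tau)+o(1).
\]
As $\tau$ is arbitrary, $\limsup e_n\le\kappa P^*<\infty$.

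\smallskip
{\it Step 2: Limits of optimal clusterings.} Let $u_{n,k}$ be the indicator of $\widehat U^*_{n,k}$. Since $E_n(\widehat\U_n^*)=e_n$ is bounded, so is each $G_n(u_{n,k})$. By Lemma \ref{lem:liminf}, every subsequence has a further subsequence along which $u_{n,k}\to\one_{U_k}$ in $L^1(D)$ for all $k$. These limits sum to $1$ a.e., so they define a partition $\U$ of $D$. We also have
\[
\big(\mu_n(\widehat U^*_{n,k})-1/K\big)^2\le\eps_ne_n\to0,
\]
so $\U$ is $\mu$-balanced by Lemma \ref{lem:degrees}. Along this subsequence, Lemma \ref{lem:liminf} and Step 1 give
\[
\kappa P^*\le\kappa P(\U)\le\liminf e_n\le\limsup e_n\le\kappa P^* .
\]
Thus $\U$ solves \eqref{eq:kelvin}. As the initial subsequence was arbitrary, (i) follows as well.

\smallskip
{\it Step 3: Weak convergence.} Whenever $u_{n,k}\to\one_{U_k}$ in $L^1(D)$, Lemma \ref{lem:cells} shows that, for every bounded Lipschitz $f$ on $D\times\R$,
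\[
\int f\,d\gamma_{n,k}=\int_Df\big(T_nx,u_{n,k}(x)\big)\rho_n(x)\,dx\ \longrightarrow\ \int_Df\big(x,\one_{U_k}(x)\big)\rho(x)\,dx=\int f\,d\gamma_k .
\]
With Step 2, this proves (ii). If the solution $\U^*$ is unique up to order, reorder the sets of each $\U_n^*$ so as to minimize $\sum_k\|u_{n,k}-\one_{U_k^*}\|_{L^1(D)}$. By Step 2, every subsequence of these minima has a further subsequence tending to zero. So the minima tend to zero, and the last display gives (iii). \qed

\begin{thebibliography}{99}

\bibitem{AB}
{\sc Alberti, G. and Bellettini, G.} (1998).
A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies.
{\em European J. Appl. Math.} {\bf 9}, 261--284.

\bibitem{AFP}
{\sc Ambrosio, L., Fusco, N. and Pallara, D.} (2000).
{\it Functions of Bounded Variation and Free Discontinuity Problems.}
Clarendon Press, Oxford.

\bibitem{Baldo}
{\sc Baldo, S.} (1990).
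Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 7}, 67--90.

\bibitem{BCLSV}
{\sc Borgs, C., Chayes, J., Lov\'asz, L., S\'os, V. and Vesztergombi, K.} (2012).
Convergent sequences of dense graphs II. Multiway cuts and statistical physics.
{\em Ann. of Math.} {\bf 176}, 151--219.

\bibitem{BCMHY}
{\sc Bungert, L., Calder, J., Mihailescu, M., Houssou, K. and Yuan, A.} (2024).
Convergence rates for Poisson learning to a Poisson equation with measure data.
arXiv:2407.06783.

\bibitem{CCS}
{\sc Caroccia, M., Chambolle, A. and Slep\v{c}ev, D.} (2020).
Mumford--Shah functionals on graphs and their asymptotics.
{\em Nonlinearity} {\bf 33}, 3846--3888. arXiv:1906.09521.

\bibitem{Davila}
{\sc D\'avila, J.} (2002).
On an open question about functions of bounded variation.
{\em Calc. Var. Partial Differential Equations} {\bf 15}, 519--527.

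\bibitem{DS}
{\sc Davis, E. and Sethuraman, S.} (2018).
Consistency of modularity clustering on random geometric graphs.
{\em Ann. Appl. Probab.} {\bf 28}, 2003--2062. arXiv:1604.03993.

\bibitem{GTSrate}
{\sc Garc\'{\i}a Trillos, N. and Slep\v{c}ev, D.} (2015).
On the rate of convergence of empirical measures in $\infty$-transportation distance.
{\em Canad. J. Math.} {\bf 67}, 1358--1383.

\bibitem{GTS}
{\sc Garc\'{\i}a Trillos, N. and Slep\v{c}ev, D.} (2016).
Continuum limit of total variation on point clouds.
{\em Arch. Ration. Mech. Anal.} {\bf 220}, 193--241.

\bibitem{GTSBLB}
{\sc Garc\'{\i}a Trillos, N., Slep\v{c}ev, D., von Brecht, J., Laurent, T. and Bresson, X.} (2016).
Consistency of Cheeger and ratio graph cuts.
{\em J. Mach. Learn. Res.} {\bf 17}. arXiv:1411.6590.

\bibitem{GLZ}
{\sc Gin\'e, E., Lata{\l}a, R. and Zinn, J.} (2000).
Exponential and moment inequalities for $U$-statistics.
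In {\it High Dimensional Probability II}, 13--38.

\bibitem{Gobbino}
{\sc Gobbino, M.} (1998).
Finite difference approximation of the Mumford--Shah functional.
{\em Comm. Pure Appl. Math.} {\bf 51}, 197--228.

\bibitem{Hu}
{\sc Hu, H., Laurent, T., Porter, M. and Bertozzi, A.} (2013).
A method based on total variation for network modularity optimization using the MBO scheme.
{\em SIAM J. Appl. Math.} {\bf 73}, 2224--2246.

\bibitem{JLMSS}
{\sc Janson, S., Lo, T. Y. Y., McDiarmid, C., Skeja, A. and Skerman, F.} (2026).
Graphon colourings and limits of graph partitions.
arXiv:2610.38599.

\bibitem{MP}
{\sc M\"uller, T. and Penrose, M. D.} (2020).
Optimal Cheeger cuts and bisections of random geometric graphs.
{\em Ann. Appl. Probab.} {\bf 30}, 1458--1483. arXiv:1805.08669.

\bibitem{NG}
{\sc Newman, M. E. J. and Girvan, M.} (2004).
Finding and evaluating community structure in networks.
{\em Phys. Rev. E} {\bf 69}, 026113.

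\bibitem{Penrose}
{\sc Penrose, M.} (2003).
{\it Random Geometric Graphs.}
Oxford University Press, Oxford.

\bibitem{Ponce}
{\sc Ponce, A.} (2004).
A new approach to Sobolev spaces and connections to $\Gamma$-convergence.
{\em Calc. Var. Partial Differential Equations} {\bf 19}, 229--255.

\bibitem{RT}
{\sc Raghavan, P. and Thompson, C. D.} (1987).
Randomized rounding: a technique for provably good algorithms and algorithmic proofs.
{\em Combinatorica} {\bf 7}, 365--374.

\end{thebibliography}

\end{document}
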